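\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage{enumitem}
\usepackage[margin=1in]{geometry}
\setlist{itemsep=1pt,topsep=4pt,parsep=1pt}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{observation}{Observation}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\DeclareMathOperator{\poly}{poly}
\newcommand{\up}[1]{\langle #1\rangle}
\newcommand{\sol}{\mathcal P}
\newcommand{\locate}{\textup{\texttt{locate}}}
\newcommand{\discover}{\textup{\texttt{discover}}}
\newcommand{\alignb}{\textup{\texttt{align}}}

\title{\Large Minimum Common String Partition in Time $k^{O(k)}+O(n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \textsc{Minimum Common String Partition}, two strings of length~$n$ have to be cut into the same multiset of at most~$k$ blocks. We solve this problem in $O(k^{17k}+n)$ time, improving the $k^{21k^2}\poly(n)$ bound of Bulteau and Komusiewicz. The algorithm also solves the signed version, in which blocks may be reversed. We then show that a running time of $2^{o(k\sqrt{\log k})}\poly(n)$, even for $n\le k^3$, would improve the best known deterministic simulation of nondeterministic Turing machines. For strings of length polynomial in~$k$, a recent algorithm for sparse constraint systems yields the matching running time $2^{O(k\sqrt{\log k})}$.
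\end{abstract}

\section{Introduction}

Related genomes often consist of the same long segments, arranged in a different order. The least number of such segments measures how far apart the genomes are. When genes occur in several copies, it also helps to decide which copies correspond to each other~\cite{CZF05,SMEM08}. Formally, a \emph{common partition} of two strings~$x$ and~$y$ cuts each of them into nonempty substrings and matches the substrings of~$x$ one-to-one with equal substrings of~$y$. The matched pairs are its \emph{blocks}, and their number is its \emph{size}.
\begin{quote}
\textsc{Minimum Common String Partition} (MCSP)\\
Input: Strings $x$ and $y$ of length $n$ and an integer $k$.\\
Question: Do $x$ and $y$ have a common partition with at most $k$ blocks?
\end{quote}
In \emph{signed} MCSP every letter has a sign, and a substring may also be matched with the string obtained from it by reversing the order of the letters and flipping all signs.

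MCSP is NP-hard~\cite{GKZ05}, and it can be solved in $1.619^n\poly(n)$ time~\cite{CKM21}. Early parameterized algorithms combined~$k$ with a second parameter that limits the repetitions in the input~\cite{Dam08,JZZ12,BFKR13}. Bulteau and Komusiewicz~\cite{BK14} proved that~$k$ alone suffices. Their algorithm takes $k^{21k^2}\poly(n)$ time, and to our knowledge this is still the best bound. They conjectured that $k^{O(k)}\poly(n)$ is possible, remarked that $2^{O(k)}\poly(n)$ would require a different approach, and left the signed version open.

We prove the conjecture and settle the signed version: both problems can be solved deterministically in $O(k^{17k}+n)$ time (Theorem~\ref{thm:main}).

We also study how far the exponent can be lowered. The customary tool for this, the Exponential Time Hypothesis, is refuted in two recent preprints~\cite{Cla26,Ope26}. Building on them, Strassle and Subercaseaux~\cite{SS26} simulate $t$ steps of a nondeterministic multitape Turing machine in deterministic time $2^{O(t/\sqrt{\log t})}$. We reduce this simulation problem to MCSP with $k=O(t/\log t)$ and $n\le k^3$ (Theorem~\ref{thm:barrier}). A single-exponential algorithm for MCSP would thus give a simulation in time $2^{O(t/\log t)}$, and already the exponent $o(k\sqrt{\log k})$ would beat the known simulation. For $n=k^{O(1)}$ we reach the exponent $O(k\sqrt{\log k})$ (Theorem~\ref{thm:short}). This is the only one of our three theorems whose proof depends on these preprints. For arbitrary~$n$, we do not close the gap between $k\sqrt{\log k}$ and $k\log k$.

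\paragraph*{Basic Notation.}
The \emph{positions} of a string~$z$ are the boundaries $0,1,\dots,|z|$ of its letters, and $z[i,j]$ is the substring of length $j-i$ between positions~$i$ and~$j$. We write $\bar z$ for the reversal of~$z$ with all signs flipped, and identify position~$i$ of~$\bar z$ with position $|z|-i$ of~$z$. For an integer $m\ge0$, let $\up m$ be the least number in $\{1,2,4,\dots\}$ that is at least~$m$. Logarithms are binary, and $L:=\lceil\log n\rceil+1$ is the number of values that $\up m$ takes for $m\le n$. A string has \emph{period}~$p\ge1$ if any two of its letters at distance~$p$ are equal.

\begin{lemma}[Fine and Wilf~\cite{FW65}]\label{lem:fw}
A string of length at least $p+q$ with periods $p$ and $q$ has period $\gcd(p,q)$.
\end{lemma}

We work on the word RAM, with letters that are integers of size $n^{O(1)}$. The strings $x$, $y$ and $\bar y$ are accessed through the following data structure. Without it, each query would cost $O(n)$ time.

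\begin{lemma}[Kociumaka, Radoszewski, Rytter and Wale\'n~\cite{KRRW24}]\label{lem:queries}
Strings of total length $O(n)$ can be preprocessed deterministically in $O(n)$ time so that the following queries on substrings $P$ and $T$, given by their endpoints, take constant time.
\begin{enumerate}
\item Find the length of the longest common prefix, or suffix, of $P$ and $T$.
\item If $|T|<2|P|$, find the starting positions of all occurrences of $P$ in $T$. They form an arithmetic progression.
\end{enumerate}
\end{lemma}

\section{Main Definitions and an Overview of the Algorithm}

We treat MCSP and signed MCSP together. For MCSP, no block is ever reversed.

\paragraph{Cuts, Corners and Sketches.}
A common partition of size~$k$ is given by a template and by cuts. The \emph{template} is the permutation that matches the $k$ substrings of~$x$ with those of~$y$, together with the set of reversed blocks. The \emph{cuts} are the $k+1$ positions in each string that delimit the substrings. The cuts at $0$ and $n$ are \emph{outer}, and the others are \emph{inner}.

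A block~$B$ has a length $|B|$ and two \emph{copies}, one in~$x$ and one in~$y$. Put $y_B:=\bar y$ if $B$ is reversed and $y_B:=y$ otherwise. Then the copies can be written as
\[
x[l_B,r_B]=y_B[l'_B,r'_B].
\]
We call $l_B,r_B,l'_B,r'_B$ the four \emph{corners} of~$B$ and $\delta_B:=l'_B-l_B$ its \emph{offset}. Every corner lies at a cut. An inner cut carries two corners, of different blocks, and an outer cut carries one.

The algorithm looks for partitions of the following kind.

\begin{definition}
A common partition is \emph{canonical} if it has minimum size and, subject to this, the product of its block lengths is minimum.
\end{definition}

\begin{definition}
Let $\ell\ge1$ be an integer. A \emph{classification at scale~$\ell$} declares every block to be \emph{short}, \emph{elastic} or \emph{rigid}. A short block must have length at most~$\ell$. An elastic block~$B$ comes with a period $p_B\le\min\{\ell,|B|\}$ of its copies.

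Each copy of a block that is not short has an \emph{extension}. For a rigid block, we enlarge both copies simultaneously, to the left and to the right, as long as the added letters of $x$ and $y_B$ exist and agree. For an elastic block, we enlarge each copy to the maximal interval with period~$p_B$. The \emph{limit} of a corner is the endpoint of the extension on the side of that corner. The \emph{slack} of the corner is its distance from its limit.
\end{definition}

The next definition lists what the algorithm knows about the partition at a given scale.

\begin{definition}
A \emph{sketch at scale~$\ell$} of a common partition consists of its template, the values $\up{|B|}$ of all blocks, a classification at scale~$\ell$, and the following data for each block~$B$ that is not short:
\begin{itemize}
\item the offset $\delta_B$ if $B$ is rigid, and $p_B$ and $\delta_B\bmod p_B$ if $B$ is elastic;
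\item one position inside each copy of $B$;
\item for each corner of $B$, its limit and the value $\up{\text{slack}}$.
\end{itemize}
\end{definition}

\paragraph{The Main Method.}
Algorithm~\ref{alg:main} runs through the scales in decreasing order and maintains a sketch. At each scale, the procedure \locate{} estimates all cuts from the sketch. It does not branch. The estimates are then used by \discover{}, which handles the blocks that can no longer be short, and by \alignb{}, which handles the blocks that can no longer be elastic. Each block is passed to each of these two procedures at most once. A branch is abandoned if it produces a position outside the strings or if a step cannot be carried out.

\begin{algorithm}[t]
\caption{The search for a canonical partition of size exactly $k$.}\label{alg:main}
\begin{enumerate}[label={\small\arabic*}]
\item Branch on the template and on $\up{|B|}$ for every block $B$. Declare all blocks short. Set $\ell:=\up n$.
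\item \textbf{while} $\ell\ge4$\textbf{:}
\item \qquad call \locate
\item \qquad \textbf{for each} elastic block $B$ with $p_B>\ell/2$\textbf{:} call $\alignb(B)$
\item \qquad \textbf{for each} short block $B$ with $\up{|B|}=\ell$\textbf{:} call $\discover(B)$
\item \qquad $\ell:=\ell/2$
\item Call \locate. Branch on every inner cut of $x$, within distance $17k^2\ell$ of its estimate.
\item Derive the cuts of $y$ from the template. If the result is a common partition, output it.
\end{enumerate}
\end{algorithm}

Several ingredients come from earlier work. Finding blocks from the longest to the shortest is the strategy of Bulteau and Komusiewicz~\cite{BK14}, who in turn build on Damaschke~\cite{Dam08}. Our rigid and elastic blocks, extensions and corner graph are variants of the fixed and repetitive pieces, maximum extensions and piece graph of~\cite{BK14}. The two exchange steps in Section~\ref{sec:locate} are modelled on the correctness proofs of their Frame Rules~3 and~5.

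The saving comes from the way in which these steps are used. In~\cite{BK14} the exchanges modify the solution anew at every scale, and each of up to~$k$ scales costs $k^{\Theta(k)}$ branches. We show that a canonical partition admits no such exchange at \emph{any} scale. The slacks are then fixed numbers, so their magnitudes have to be guessed only once, and they suffice to locate the cuts at all later scales. Some use of optimality is to be expected, since the problem with a prescribed permutation of the blocks is W[1]-hard~\cite{BFKR21}.

Section~\ref{sec:discover} describes \discover{} and \alignb{} and proves the main theorem, using \locate{} as a black box. Section~\ref{sec:locate} supplies \locate{}. Sections~\ref{sec:barrier} and~\ref{sec:short} concern smaller exponents.

\section{Discovering and Aligning Blocks}\label{sec:discover}

The following lemma is proved in Section~\ref{sec:locate}.

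\begin{lemma}\label{lem:locate}
There is a procedure \locate{} with running time $\poly(k)$ that, given a sketch at scale~$\ell$ of a canonical partition of size~$k$, estimates every cut with error at most $E:=17k^2\ell$.
\end{lemma}

Whenever a block $B$ becomes rigid, we know its offset and a position~$a$ inside its copy in~$x$. We then \emph{complete} its data as follows. A common suffix query and a common prefix query at position $a$ of $x$ and position $a+\delta_B$ of $y_B$ give the four limits. The corners $l_B$ and $l'_B$ have the same slack, and so do $r_B$ and $r'_B$. We branch into the $L^2$ possibilities for the two values $\up{\text{slack}}$.

Procedure \discover{} is shown in Algorithm~\ref{alg:discover}. It guesses a substring of the block and searches for it near the other copy.

\begin{algorithm}[t]
\caption{Procedure $\discover(B)$ at scale $\ell\ge4$.}\label{alg:discover}
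\begin{enumerate}[label={\small\arabic*}]
\item Set $h:=\ell/4$. Branch on multiples $a$ and $b$ of $h$ within distance $E+h$ of the estimates of $l_B$ and $l'_B$, respectively. Record $a$ and $b+h$ as positions inside the two copies.
\item Find the occurrences of $x[a,a+h]$ in $y_B[b,\min\{b+2h-1,n\}]$.
\item If there are at most two, branch on the starting position $o$ of one of them and make $B$ rigid with offset $o-a$.
\item Otherwise, let $o$ be the first starting position and $p$ the difference of the progression. Let $[f,g]$ be the maximal interval of $x$ with period $p$ that contains $[a,a+h]$. Let $[f',g']$ be the maximal interval of $y_B$ with period $p$ that contains the occurrences. Branch into three cases:
\begin{itemize}
\item $B$ is rigid with offset $f'-f$;
\item $B$ is rigid with offset $g'-g$;
\item $B$ is elastic with $p_B=p$, $\delta_B\equiv o-a\pmod p$, and extensions $[f,g]$ and $[f',g']$.
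\end{itemize}
\item If $B$ is rigid, complete its data. Otherwise, branch on $\up{\text{slack}}$ for its four corners.
\end{enumerate}
\end{algorithm}

\begin{lemma}\label{lem:discover}
A call of $\discover(B)$ creates $O(k^4L^4)$ branches. If $\ell/2<|B|\le\ell$ and the estimates have error at most~$E$, then one of these branches obtains correct data for~$B$, either as a rigid block or as an elastic block with $p_B\le\ell/2$.
\end{lemma}
\begin{proof}
There are $O(E/h)=O(k^2)$ choices for each of $a$ and $b$, at most three choices in Lines~3 and~4, and at most $L^4$ in Line~5.

Consider the branch with $l_B\le a<l_B+h$ and $b\le a+\delta_B<b+h$. It exists because $|a-l_B|<h$ and $|b-l'_B|<h$. As $|B|>2h$, the interval $[a,a+h]$ lies inside the copy of $B$ in~$x$. Hence $a+\delta_B$ is one of the starting positions found in Line~2, and $b+h$ lies inside the other copy. This settles the case of Line~3.

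In Line~4 there are at least three starting positions, all in $[b,b+h-1]$, so $p<h/2$. Therefore $x[a,a+h]$ and the union of the occurrences have period~$p$. The intervals $[f,g]$ and $[f',g']$ are thus well defined, and four prefix and suffix queries compute them. If $B$ has period~$p$, the third case is correct. Otherwise $l_B<f$ or $r_B>g$. Suppose that $l_B<f$. Then $x[f-1,a+h]$ lies inside the block and equals $y_B[f-1+\delta_B,a+h+\delta_B]$. So the period breaks at corresponding places in the two strings, that is, $f'=f+\delta_B$. In the same way, $r_B>g$ implies $g'=g+\delta_B$. Finally, Line~5 tries all values of $\up{\text{slack}}$.
\end{proof}

Procedure $\alignb(B)$ subtracts the estimate of $l_B$ from that of $l'_B$. It branches on all integers within distance $2E$ of the result that are congruent to $\delta_B$ modulo~$p_B$. In each branch, it makes $B$ rigid with that offset and completes its data.

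\begin{lemma}\label{lem:align}
If $p_B>\ell/2$, then $\alignb(B)$ creates $O(k^2L^2)$ branches. If the data of $B$ are correct and the estimates have error at most~$E$, then one of these branches obtains correct data for $B$ as a rigid block.
\end{lemma}
\begin{proof}
There are at most $4E/p_B+1=O(k^2)$ candidates for the offset, and $\delta_B=l'_B-l_B$ is among them. Completing the data contributes the factor~$L^2$.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{thm:main}
MCSP and signed MCSP can be solved in $O(k^{17k}+n)$ time.
\end{theorem}
\begin{proof}
We may assume $k\le n$. We build the data structure of Lemma~\ref{lem:queries} and run Algorithm~\ref{alg:main} for each of the sizes $1,\dots,k$. Every output is verified in Line~8. So it suffices to show that there is an output in the run for the minimum size, which we also call~$k$.

Fix a canonical partition~$\sol$. We claim that, for each value taken by~$\ell$, some branch holds a sketch of $\sol$ at scale~$\ell$. This is true after Line~1. Suppose that it is true at the start of an iteration. By Lemma~\ref{lem:locate} the estimates have error at most~$E$. By Lemmas~\ref{lem:discover} and~\ref{lem:align}, some branch obtains correct data in all calls of Lines~4 and~5. In this branch, the remaining short blocks have length at most $\ell/2$, and all elastic blocks satisfy $p_B\le\ell/2$. This proves the claim. By Lemma~\ref{lem:locate} again, one branch of Line~7 finds the cuts of $\sol$ in~$x$. They determine the block lengths, and with the template they determine the cuts in~$y$.

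It remains to bound the running time. Line~1 creates at most $k!\,2^kL^k$ branches. Along any branch, \discover{} and \alignb{} are each called at most $k$ times. In Line~7 we have $\ell\le2$, so there are $O(k^2)$ choices per cut. The search tree therefore has at most
\[
\bigl(c\cdot kL\cdot k^4L^4\cdot k^2L^2\cdot k^2\bigr)^k=(c\,k^9L^7)^k
\]
leaves for some constant~$c$. The work along a path from the root to a leaf is $\poly(k,L)$. If $L\le k^{1.1}$, the total is at most $c^kk^{16.7k}\poly(k)=O(k^{17k})$. Otherwise $k<L^{10/11}$, and the total is $2^{O(L^{10/11}\log L)}=O(n)$. The preprocessing adds $O(n)$.
\end{proof}

\section{Locating the Cuts}\label{sec:locate}

In this section we prove Lemma~\ref{lem:locate}. Fix a canonical partition~$\sol$ of size~$k$ and a classification at scale~$\ell$, and set $\Delta:=4k\ell$. We show that the cuts about which the sketch says little form a forest in a suitable graph. Their positions can then be derived from those of the other cuts.

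\paragraph*{The Corner Graph.}
We group the corners into \emph{nodes}:
\begin{itemize}
\item a rigid block $B$ gives two nodes $\{l_B,l'_B\}$ and $\{r_B,r'_B\}$, one for each end;
\item a short block $B$ gives two nodes $\{l_B,r_B\}$ and $\{l'_B,r'_B\}$, one for each copy;
\item an elastic block gives one node that consists of all four corners.
\end{itemize}
A node is called rigid, short or elastic according to its block. Every inner cut is an edge between the nodes of its two corners. The resulting multigraph is the \emph{corner graph}. It has no loops.

\begin{definition}
An inner cut is \emph{free} if each of its two corners either belongs to a short block, or has slack at least $\Delta$ and belongs to a block of length at least~$\Delta$.
\end{definition}

\begin{proposition}\label{prop:forest}
The free cuts form a forest in the corner graph.
\end{proposition}

For the proof, suppose that the free cuts contain a simple cycle~$C$, possibly of length two. Let $e_1,N_1,e_2,N_2,\dots,e_s,N_s$ be its cuts and nodes in order, with indices modulo~$s$. Thus $C$ enters $N_i$ through~$e_i$ and leaves it through~$e_{i+1}$.

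We give each cut $e_i$ a direction, left or right, in its string. If $e_i$ lies in~$x$, it points into the copy whose corner is in~$N_i$. If it lies in~$y$, it points into the copy whose corner is in~$N_{i-1}$. The words \emph{ahead} and \emph{behind} refer to this direction, and to \emph{move} $e_i$ by~$t$ is to move it $t$ positions ahead. Let $W_i$ be the string of $e_i$ read in this direction, with the origin at~$e_i$. That is, if $e_i$ is position~$c$ of $z\in\{x,y\}$, then
\[
W_i[g,g']:=\begin{cases}z[c+g,c+g']&\text{if $e_i$ points right,}\\ \bar z[n-c+g,n-c+g']&\text{if $e_i$ points left.}\end{cases}
\]
We abbreviate $W_i[-\rho,\rho]$ by $W_i(\rho)$.

\begin{observation}\label{obs:nodes}
Let $B$ be the block of the node $N_i$.
\begin{enumerate}[label=(\alph*)]
\item If $N_i$ is rigid, then $e_i$ and $e_{i+1}$ both point into $B$ or both point out of it, and $W_i(\Delta)=W_{i+1}(\Delta)$. If $B$ is not reversed, then both point left or both point right.
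\item If $N_i$ is short, then $e_i$ and $e_{i+1}$ have the same direction. The cut $e_{i+1}$ is $|B|$ positions ahead of $e_i$ if they lie in $x$, and $|B|$ positions behind $e_i$ if they lie in~$y$.
\item If $N_i$ is elastic, then $W_i(\Delta)$ and $W_{i+1}(\Delta)$ lie inside extensions of~$B$, read in one of the two directions, and thus have period~$p_B$. Moving both $e_i$ and $e_{i+1}$ by $t$ changes the lengths of the two copies of $B$ by the same amount.
\end{enumerate}
\end{observation}
\begin{proof}
By definition, $e_i$ points into $B$ if it lies in~$x$ and out of $B$ if it lies in~$y$. For $e_{i+1}$ it is the other way round. This gives all statements on directions and positions. It also shows that moving $e_i$ by $t$ decreases the length of the copy in $x$ minus that of the copy in $y$ by~$t$, while moving $e_{i+1}$ by $t$ increases this difference by~$t$. For (a) and~(c), both cuts are free. So the $\Delta$ letters on one side of each cut belong to~$B$, and the $\Delta$ letters on the other side belong to its extension.
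\end{proof}

\paragraph*{Sliding a Cycle.}
Call an integer $t$ with $1\le t\le k\ell$ a \emph{step} of $C$ if
\begin{enumerate}[label=(\roman*)]
\item $W_i(2k\ell)$ has period $t$ for every short node $N_i$ of $C$, and
\item both extensions of every elastic block on $C$ have period $t$.
\end{enumerate}

\begin{lemma}\label{lem:slide}
The cycle $C$ has no step.
\end{lemma}
\begin{proof}
Suppose that $t$ is a step. Move all cuts of $C$ by~$t$. We check that this gives a common partition with the same template. Only corners in nodes of~$C$ move.

A short copy on $C$ is translated by $t$ positions. It stays inside $W_i(2k\ell)$, since $\ell+t\le2k\ell$, so by~(i) its content does not change. Every other block on $C$ has length at least $\Delta>2t$, so its copies remain nonempty. The corners that move have slack at least~$\Delta$, so these copies remain inside their extensions. The ends of a rigid block move equally in its two copies, by Observation~\ref{obs:nodes}(a), so the copies still match. The copies of an elastic block still have equal lengths, by Observation~\ref{obs:nodes}(c). Their starting points in $x$ and $y_B$ have moved by multiples of~$t$, so by~(ii) they still match.

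By the same argument, moving all cuts of $C$ by $-t$ gives a common partition. In the two new partitions, each block $B$ has lengths $|B|+d_B$ and $|B|-d_B$ for some integer~$d_B$. Not all $d_B$ are zero, because the template and the lengths determine the cuts. Hence
\[
\prod_B(|B|+d_B)\cdot\prod_B(|B|-d_B)<\Bigl(\prod_B|B|\Bigr)^2 .
\]
So one of the new partitions has a smaller product of block lengths than~$\sol$, a contradiction.
\end{proof}

A period at a single cut already yields a step. Let $\sigma$ be the total length of the short copies on~$C$. Each of the two strings contributes at most $k\ell$ to~$\sigma$.

\begin{lemma}\label{lem:spread}
Let $1\le t\le k\ell$ and $2k\ell+\sigma\le\rho\le\Delta$. If $W_1(\rho)$ has period $t$, then $t$ is a step of~$C$.
\end{lemma}
\begin{proof}
Let $\sigma_i$ be the total length of the short copies among $N_1,\dots,N_{i-1}$, and let $\rho_i:=\rho-\sigma_i\ge2k\ell$. We show by induction that $W_i(\rho_i)$ has period~$t$, which gives~(i). If $N_i$ is rigid or short, the claim passes from $i$ to $i+1$ by Observation~\ref{obs:nodes}(a) or~(b).

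Let $N_i$ be elastic, with block~$B$. Then $W_i(\rho_i)$ has periods $t$ and~$p_B$, and its length is at least $4k\ell\ge t+p_B$. By Lemma~\ref{lem:fw} it has period $g:=\gcd(t,p_B)$. It contains $p_B$ consecutive letters of~$B$, and both extensions of $B$ are periodic continuations of these letters. As $g$ divides~$p_B$, both extensions have period~$g$ and hence period~$t$. This gives~(ii) for~$B$. By Observation~\ref{obs:nodes}(c), it also gives the claim for $i+1$.
\end{proof}

\paragraph*{Cancelling Short Blocks.}
The second exchange applies when there may be no periodicity at all.

\begin{lemma}\label{lem:cancel}
If $C$ has no elastic node, then all short copies on $C$ lie in the same string.
\end{lemma}
\begin{proof}
Suppose not. After renumbering, $N_0$ is a short copy $U$ in~$x$, the node $N_j$ is a short copy $V$ in~$y$, and $N_1,\dots,N_{j-1}$ are rigid. By Observation~\ref{obs:nodes}, we have $W_1(\Delta)=\dots=W_j(\Delta)$, the copy $U$ lies directly behind~$e_1$, and $V$ lies directly behind~$e_j$. From here on the roles of $U$ and $V$ are symmetric, so assume $t:=|U|\le|V|$.

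Move $e_1,\dots,e_j$ by $-t$. The copies of each rigid block still match and are nonempty, as in Lemma~\ref{lem:slide}. The copy $U$ disappears, and $V$ loses a part $T$ of length $t$ at one end. No other short copy changes. Read in the directions of their cuts, both $U$ and $T$ equal $W_1[-t,0]$. So $T=U$ or $T=\bar U$. If no block is reversed, then $e_1,\dots,e_j$ all have the same direction, and $T=U$.

If $U$ and $V$ are the copies of the same block, this block has vanished, which contradicts the minimality of~$k$. Otherwise, let $U'$ and $V'$ be the other copies of the two blocks. Split $V'$ into the part that corresponds to $T$ and the rest. Match the first part with~$U'$, and match the rest, if it is nonempty, with what remains of~$V$. This is a common partition, and it has no reversed block if $\sol$ has none. If $|V|=t$, it has size $k-1$, again a contradiction.

So let $|V|>t$. The new partition has size~$k$. Its short blocks have the same lengths as before, except that $|V|$ is replaced by $|V|-t$. This multiplies the product of the lengths by $1-t/|V|\le\exp(-t/\ell)$. Each of the fewer than $2k$ rigid nodes $N_1,\dots,N_{j-1}$ changes by~$t$ the length of a block that had length at least~$\Delta$. Together they multiply the product by at most $\exp(2kt/\Delta)=\exp(t/(2\ell))$. The product has decreased, although $\sol$ is canonical.
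\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:forest}]
We show that $C$ has a step, which contradicts Lemma~\ref{lem:slide}.

Suppose first that $C$ has an elastic node, say $N_s$ with block~$B$. Then $W_1(\Delta)$ has period $p_B\le\ell$, and $\sigma\le2k\ell$. Lemma~\ref{lem:spread} with $\rho=\Delta$ shows that $p_B$ is a step. If all nodes of $C$ are rigid, then $1$ is a step, since (i) and (ii) are void.

In the remaining case, $C$ has short nodes but no elastic node. By Lemma~\ref{lem:cancel} the short copies lie in one string, so $1\le\sigma\le k\ell$. Let $\varepsilon=1$ if this string is~$x$, and $\varepsilon=-1$ otherwise. The short nodes of one string induce a union of paths, so $C$ also has a rigid node, say~$N_s$. In particular, $W_1(\Delta)$ is defined. With $\sigma_i$ as in Lemma~\ref{lem:spread}, Observation~\ref{obs:nodes}(a) and~(b) give by induction
\[
W_i(\Delta-\sigma_i)=W_1[\,\varepsilon\sigma_i-(\Delta-\sigma_i),\ \varepsilon\sigma_i+(\Delta-\sigma_i)\,]\qquad(1\le i\le s+1).
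\]
For $i=s+1$ and $\rho:=\Delta-\sigma$ this reads $W_1[-\rho,\rho]=W_1[\varepsilon\sigma-\rho,\varepsilon\sigma+\rho]$. Hence $W_1(\rho)$ has period~$\sigma$. Since $\rho\ge3k\ell\ge2k\ell+\sigma$, Lemma~\ref{lem:spread} shows that $\sigma$ is a step.
\end{proof}

\paragraph*{Computing the Estimates.}
It remains to turn the forest into an algorithm.

\begin{proof}[Proof of Lemma~\ref{lem:locate}]
The sketch determines the corner graph. For each corner of a block $B$ that is not short, it also provides two estimates. The recorded position inside the copy has error at most $\up{|B|}$, and the limit has error at most $\up{\text{slack}}$. Call an inner cut \emph{pinned} if one of its corners has such an error bound of at most $2\Delta$, and use the corresponding estimate for it. The outer cuts are known exactly and also count as pinned. Every inner cut that is not free is pinned. By Proposition~\ref{prop:forest}, the unpinned cuts therefore form a forest~$F$. (If they do not, the input is not a sketch of a canonical partition, and the branch is abandoned.)

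We give each corner a weight. For a copy in $x$ between cuts $c<c'$, the corners at $c$ and $c'$ get the weights $-c$ and~$c'$. For a copy in $y$ between cuts $c<c'$, measured in $y$ even if the block is reversed, they get the weights $c$ and~$-c'$. The two corners of an inner cut then have opposite weights. The total weight of a node of a block $B$ is
\begin{itemize}
\item $0$ if $B$ is elastic;
\item $\delta_B$ or $-\delta_B$, according to the end, if $B$ is rigid and not reversed;
\item $\delta_B-n$ or $n-\delta_B$, according to the end, if $B$ is rigid and reversed;
\item $|B|$ for a short copy in $x$, and $-|B|$ for a short copy in~$y$.
\end{itemize}
Hence the sketch determines the total weight of any set of nodes up to an error of~$k\ell$.

Let $e$ be an unpinned cut, and let $S$ be the set of nodes of the component of $F-e$ that contains a chosen endpoint of~$e$. Exactly one corner of $e$ lies in~$S$. Every other unpinned cut has both or none of its corners in~$S$. So the total weight of $S$ is the position of~$e$, with a known sign, plus a known signed sum of pinned cuts in which each cut occurs at most once. There are fewer than $2k$ inner cuts. Solving for the position of $e$ thus gives an estimate with error at most $k\ell+2k\cdot2\Delta\le17k^2\ell$. All of this takes $\poly(k)$ arithmetic operations.
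\end{proof}

\section{A Barrier to Single-Exponential Time}\label{sec:barrier}

We now show that a block can carry $\Omega(\log k)$ bits of an arbitrary nondeterministic computation. The intermediate problem is a \emph{binary constraint system}. It has variables $1,\dots,\nu$ with values in $\{0,\dots,D-1\}$ and constraints $(u,v,R)$, each requiring that the pair of values of $u$ and $v$ belongs to the relation~$R$. We allow $u=v$, which expresses a unary constraint. Each constraint contains two \emph{occurrences} of variables. The reduction guesses how often each pair of values is used. A similar guess of multiplicities appears in the lower bound for subgraph isomorphism of Cygan et al.~\cite{CFG17}.

\begin{lemma}\label{lem:reduction}
Consider a binary constraint system with $m$ constraints and at most $r$ distinct relations, in which every variable has between $1$ and $d$ occurrences, where $d\ge2$. One can list at most $(m+1)^{rd^4D^2}$ instances of MCSP with $k=5m+\nu\le7m$ and $n=O(d^2m^2D^d)$ such that the system is satisfiable if and only if one of them is a yes-instance. The time needed is polynomial in the number of instances and in $d\,m\,D^d$.
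\end{lemma}
\begin{proof}
Number the occurrences of a variable $u$ by $0,\dots,d_u-1$, with indices modulo~$d_u$. Give occurrence~$i$ the \emph{coefficient} $\kappa_i:=D^i-D^{(i+1)\bmod d_u}$. For values $\alpha_0,\dots,\alpha_{d_u-1}$ we have $\sum_i\kappa_i\alpha_i=\sum_i(\alpha_i-\alpha_{i-1})D^i$. If $i$ is the first index with $\alpha_i\ne\alpha_{i-1}$, this sum is not divisible by $D^{i+1}$. Therefore
\begin{equation}\label{eq:equal}
\sum_i\kappa_i\alpha_i=0\quad\text{if and only if all $\alpha_i$ are equal.}
\end{equation}
Put $Q:=D^d$ and $c_u:=dQ(d\nu+u)$. Note that $|\kappa_i\alpha_i|<Q$ and $c_u\ge6Q$.

The \emph{type} of a constraint is $\tau=(R,\kappa,\kappa')$, where $\kappa$ and $\kappa'$ are the coefficients of its two occurrences. A \emph{label} is a triple $(\tau,\alpha,\beta)$ with $(\alpha,\beta)\in R$. There are at most $rd^4D^2$ labels. With a letter $a$ and one letter $z_\tau$ per type, define the strings
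\begin{align*}
&a^{Q+c_u}\,z_\tau\,a^{Q+c_v}&&\text{for a constraint $(u,v,R)$ of type $\tau$,}\\
&a^{Q-\kappa\alpha}\,z_\tau\,a^{Q-\kappa'\beta}&&\text{for a label $(\tau,\alpha,\beta)$ with $\tau=(R,\kappa,\kappa')$,}\\
&a^{d_uc_u}&&\text{for a variable $u$; we call this string the \emph{bin} of $u$.}
\end{align*}
We create one instance for every multiset of $m$ labels. Let $X_1,\dots,X_m$ be the constraint strings, and let $Y_1,\dots,Y_{m+\nu}$ be the $m$ chosen label strings and the bins. Set
\[
x:=X_1\#\,X_2\#\cdots X_m\#\;\$^{\,m+\nu},\qquad y:=Y_1\$\,Y_2\$\cdots Y_{m+\nu}\$\;\#^{m},\qquad k:=5m+\nu,
\]
and discard the instance if $|x|\ne|y|$. No common substring of length two contains $\#$ or~$\$$. So these $2m+\nu$ letters are blocks by themselves, and $3m$ blocks are left for $X_1,\dots,X_m$.

Suppose that the system has a satisfying assignment, and choose the labels that it induces. Cut each constraint string into $a^{c_u+\kappa\alpha}$, the string of its label, and $a^{c_v+\kappa'\beta}$. By~\eqref{eq:equal}, the outer parts that come from the occurrences of $u$ fill the bin of $u$ exactly. This is a common partition of size~$k$.

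Conversely, suppose that one of the instances has a common partition of size at most~$k$. In~$y$, the runs of $a$ next to a letter $z_\tau$ are shorter than $2Q$. In~$x$, they have length at least~$7Q$. So each $X_i$ consists of at least three blocks, and hence of exactly three. Call its two outer blocks \emph{pieces}. Every piece is longer than~$2Q$ and thus does not fit into a label string. Consequently, each label string is a single block, matched with the middle block of a constraint string of the same type. This assigns a value $\alpha$ to each occurrence, in such a way that every constraint receives a pair from its relation. The piece of an occurrence of $u$ with coefficient $\kappa$ has length $c_u+\kappa\alpha$, and the pieces fill the bins exactly.

Let the bin of $u$ contain $q$ pieces, which come from the variables $u_1,\dots,u_q$. Every piece is longer than $d^2Q\nu$, and the bin has length at most $(d+1)d^2Q\nu$. So $q\le d$. The terms $\kappa\alpha$ of these pieces therefore have a sum of absolute value less than~$dQ$. This sum is a multiple of~$dQ$, so it is zero. It follows that
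\[
q\cdot d\nu+(u_1+\dots+u_q)=d_u\cdot d\nu+d_uu .
\]
Both $u_1+\dots+u_q$ and $d_uu$ lie between $1$ and~$d\nu$. Hence $q=d_u$, and the average of the $u_i$ is~$u$. By induction on~$u$, the earlier bins have used all pieces of smaller variables, so the bin of $u$ contains exactly the pieces of~$u$. By~\eqref{eq:equal}, all occurrences of $u$ have the same value. These values satisfy the system.
\end{proof}

To encode a computation, we cut time and tapes into segments in the manner of Hopcroft, Paul and Valiant~\cite{HPV77}.

\begin{theorem}\label{thm:barrier}
Let $M$ be a nondeterministic multitape Turing machine whose running time is bounded by a time-constructible function $t$ that is at least the input length. For every sufficiently long input, one can list in time $2^{O(t/\log t)}$ instances of MCSP with $k=O(t/\log t)$ and $n\le k^3$ such that $M$ accepts if and only if one of them is a yes-instance.

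Consequently, if MCSP with $n\le k^3$ can be solved in time $2^{O(k)}$, then $\mathrm{NTIME}(t)\subseteq\mathrm{DTIME}(2^{O(t/\log t)})$. If it can be solved in time $2^{o(k\sqrt{\log k})}$, then $M$ can be simulated deterministically in time $2^{o(t/\sqrt{\log t})}$.
\end{theorem}
\begin{proof}
Let $M$ have $q$ two-way infinite tapes, and let it repeat its last configuration after halting. All constants may depend on~$M$. Put $b:=\lceil\epsilon\log t\rceil$ for a small constant $\epsilon>0$. Divide the computation into $\nu:=\lceil t/b\rceil$ \emph{phases} of $b$ steps, and each tape into \emph{segments} of $b$ cells. During a phase, a head stays within the segment where it starts and the two neighbouring segments. We call these $3q$ segments \emph{active} in the phase. We enumerate the starting segments of all heads in all phases. They change by at most one from a phase to the next, so there are at most $3^{q\nu}$ choices.

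For each choice, we create one variable per phase. A value records the state, the contents of the active segments, and the head positions within them, both at the start and at the end of the phase. The domain consists of the records that $M$ can realize in $b$ steps with each head starting in its middle segment. So $D=2^{O(b)}$. We impose the following constraints.
\begin{itemize}
\item Consecutive phases agree on the state and on the head positions.
\item Each active segment of a phase starts with the contents that it had at the end of the latest earlier phase in which it was active. If there is no such phase, it starts with its initial contents.
\item The first phase starts with the initial state and head positions, and the last phase ends in an accepting state.
\end{itemize}
The system is satisfiable if and only if $M$ has an accepting computation with the chosen starting segments. It has $m=\Theta(t/\log t)$ constraints and $d=O(q)$ occurrences per variable. A relation depends only on a constant amount of information and possibly on the initial contents of one segment, so $r=2^{O(b)}$.

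Choose $\epsilon$ so small that $rd^4D^2\le\sqrt t$ and $D^d\le\sqrt t$ for large~$t$. Lemma~\ref{lem:reduction} then gives at most $3^{q\nu}(m+1)^{\sqrt t}=2^{O(t/\log t)}$ instances in total. They have $k=\Theta(t/\log t)$ and $n=O(k^2\sqrt t)$, so $n\le k^3$ for large~$t$. The two consequences follow by solving all of them.
\end{proof}

The theorem also applies to signed MCSP, which contains MCSP as the case where all signs are positive.

\section{Strings of Polynomial Length}\label{sec:short}

On the instances of Theorem~\ref{thm:barrier}, the exponent $k\sqrt{\log k}$ can be attained. We use the following result of the preprints~\cite{Cla26,Ope26}, in the form stated in~\cite{SS26}; see also~\cite[Theorem~2.2]{KKN26}.

\begin{lemma}[\cite{Cla26,Ope26}]\label{lem:wide}
Fix a constant $\gamma$. Let $\Phi$ be a system of constraints on $N$ Boolean variables, each given by a circuit. Suppose that each constraint reads at most $N^{9/10}$ variables and that these numbers add up to at most $\gamma N$. Then the satisfiability of $\Phi$ can be decided deterministically in $2^{O(N/\sqrt{\log N})}\poly(|\Phi|)$ time.
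\end{lemma}

\begin{theorem}\label{thm:short}
For $k\ge2$, MCSP and signed MCSP can be solved in $n^{O(k/\sqrt{\log k})}$ time. For $n=k^{O(1)}$, this is $2^{O(k\sqrt{\log k})}$.
\end{theorem}
\begin{proof}
If $k$ is bounded or $\log n\ge k^2$, Theorem~\ref{thm:main} gives polynomial time. So let $k$ be large and $\log n<k^2$, and put $s:=\lceil\sqrt k\,\rceil$.

We use the classical three-stage routing scheme~\cite{Ben65}. Every permutation of the cells of an $s\times s$ array can be carried out by permuting within the rows, then within the columns, and then within the rows again. To see this, join the source row and the target row of each cell by an edge. The resulting bipartite multigraph is $s$-regular, so it has a proper edge colouring with $s$ colours. Route each cell through the column given by its colour.

Our variables describe four $s\times s$ arrays $A_0,\dots,A_3$, each entry being a pair of positions written in binary. Thus $N=\Theta(k\log n)$. We impose the following constraints.
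\begin{itemize}
\item Read row by row, the entries of $A_0$ are consecutive, possibly empty intervals that cover~$x$, and all entries after the $k$-th are empty. The same holds for $A_3$ and~$y$. This takes one constraint per entry and one per pair of successive entries.
\item Each row of $A_1$ is a permutation of the same row of $A_0$.
\item Each column of $A_2$ is a permutation of the same column of $A_1$.
\item For each row, the substrings of $x$ listed in $A_2$ can be matched one-to-one with the substrings of $y$ listed in~$A_3$. Matched substrings must be equal, in the signed case up to reversal.
\end{itemize}
By the routing scheme, this system is satisfiable if and only if there is a common partition of size at most~$k$. Each variable is read by a constant number of constraints, and each constraint has a circuit of size $\poly(n)$. A constraint reads $O(\sqrt k\log n)$ variables. This is less than $N^{9/10}$, because $\log n<k^2$ implies $(k\log n)^{9/10}\ge k^{7/10}\log n$. Lemma~\ref{lem:wide} gives the running time.
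\end{proof}

\section{Conclusion}

We have lowered the exponent for MCSP from $k^2\log k$ to $k\log k$, made the dependence on $n$ linear and additive, and extended the result to signed strings. The key fact is that a minimum partition with the least product of block lengths admits no cycle of free cuts at any scale.

A single-exponential algorithm is not ruled out, but by Theorem~\ref{thm:barrier} it would speed up the simulation of every nondeterministic Turing machine beyond what is known. The main open question is whether the bound $2^{O(k\sqrt{\log k})}$ of Theorem~\ref{thm:short} extends to strings of any length, up to a factor $\poly(n)$. Algorithm~\ref{alg:main} describes a canonical partition by $O(k\log k+k\log\log n)$ bits. However, it decodes them one scale after another, and we do not know how to check this description with constraints as local as those of Lemma~\ref{lem:wide}. It also remains open whether MCSP has a polynomial kernel~\cite{BCD16}.

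\end{document}
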